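# Research Reversals and a Geometric Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Ellis and Spiegler's model of learning under an identifying assumption, the main result is that standards for accepting research cannot only loosen: a research design that becomes acceptable is later rejected again with positive probability. I derive this result from the sum of a geometric series. The proof needs no estimate of how plausibility changes, and it extends to continuous statistics and unbounded parameter spaces. I also give short proofs of their results on constant research rates and stable beliefs.

## 1. Introduction

Can a single finding make a research design acceptable forever? Ellis and Spiegler (2025), henceforth ES, show that it cannot. Their researcher accepts a study when an identifying assumption is plausible enough given her current belief, and she then processes the study as though the assumption were true. A finding may make her accept a design that she used to reject. According to their Proposition 1, further findings can always undo this change. This is their central result on the pace of research, and the theorem to which this paper is devoted.

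The original proof is a growth argument. It first shows that a fall in the assumption's implausibility after one finding forces a rise, of a specified size, after another. Supposing that no reversal is possible, it then constructs by induction a sequence of histories along which implausibility gains a fixed amount at each step. This contradicts a uniform upper bound on implausibility.

The proof given here replaces all three steps with one identity. Fix a finding $s$, and imagine collecting data under the assumption until $s$ first appears. Today's belief is the average of the posteriors at the stopping time. Every stopped sample contains $s$, and the order of the data is irrelevant. So *today's belief is an average of beliefs that can be reached after observing $s$ first*. The beliefs that accept a given design form a closed convex set. If today's belief lies outside that set, so does one of the beliefs being averaged.

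The original argument uses a positive lower bound on likelihoods and a finite upper bound on implausibility. Neither is available in ES's leading Gaussian example. The stopping argument needs neither, and Section 6 uses it to prove the theorem for continuous statistics.

Sections 4 and 5 shorten the proofs of two other general results, ES's Propositions 3 and 4. I do not revisit their remaining propositions, and no result of theirs is used in any proof below.

### Related literature

The closest work is ES, whose Appendix A.1 contains the only earlier proof of the main result that I know. Convexity of the divergence, the martingale property and the irrelevance of the order of observations all appear there. The representation of a prior as an average of posteriors is standard (Aumann and Maschler, 1995; Kamenica and Gentzkow, 2011), and sampling until a given outcome occurs is classical inverse sampling (Haldane, 1945). The new step is to apply that representation to that sampling rule, which makes the growth argument unnecessary.

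Section 4 combines two familiar ideas: the intersection property of conditional independence (Pearl, 2009), and the invariance of $f$-divergences under sufficient statistics (Csiszár, 1967). Section 5 adapts the argument of Berk (1966), on which ES also draw, in the frequency-based form associated with Esponda, Pouzo and Yamamoto (2021) and Fudenberg, Lanzani and Strack (2023). I claim no new idea in that section.

## 2. A Model

The model is that of ES. Unknown *fixed parameters* $\omega$ lie in a compact convex set $\Omega\subset\mathbb R^n$. Under the prior $\mu$, their components are independent and have a positive continuous density. In each period $t$, a *context* $\theta^t$ is drawn independently from a density $p_\theta$ on a compact convex set $\Theta$.

A study produces observed *statistics* $s\in S$ and latent variables $u\in U$ with probability
$$p(s,u\mid\theta,\omega)=p_u(u)\,p(s\mid u,\theta,\omega),$$
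which is positive and continuous in $(\theta,\omega)$. Its marginal on $S$ is $p_S$. Until Section 6, $S$ and $U$ are finite.

The *identifying assumption* is a context $\theta^*$. For a belief $\nu$ on $\Omega$, let $p(\cdot\mid\theta,\nu)=\int p(\cdot\mid\theta,\omega)\,d\nu(\omega)$. The implausibility of the assumption in context $\theta$ is the $f$-divergence
$$d(\theta,\nu)=\sum_{s,u}p(s,u\mid\theta^*,\nu)\,f\!\left(\frac{p(s,u\mid\theta,\nu)}{p(s,u\mid\theta^*,\nu)}\right),$$
where $f$ is strictly convex and $f(1)=0$. The map $(a,b)\mapsto bf(a/b)$ is convex and continuous on $(0,\infty)^2$. Hence $d(\theta,\cdot)$ is convex and weak\* continuous. Given a tolerance $K$, the accepted contexts are
$$\Theta^R(\nu)=\{\theta:d(\theta,\nu)\le K\}.$$

The researcher enters period $t$ with history $h^t$ and belief $\mu_t$, where $\mu_1=\mu$. If $\theta^t\notin\Theta^R(\mu_t)$, no study takes place and $\mu_{t+1}=\mu_t$. Otherwise she observes $s^t$, drawn under the true context, and applies Bayes' rule with the likelihood
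$$\ell_s(\omega)=p_S(s\mid\theta^*,\omega).$$

For a finite string $w=w_1\cdots w_k$ of elements of $S$, write
$$\ell_w=\ell_{w_1}\cdots\ell_{w_k},\qquad \nu(\ell_w)=\int\ell_w\,d\nu,\qquad d\nu^w=\frac{\ell_w}{\nu(\ell_w)}\,d\nu .$$
Thus $\nu^w$ is the belief reached from $\nu$ after the findings $w$. For the empty string, $\ell_w=1$.

### 2.1. Discussion

ES's proof treats every finite string of findings as possible. I state this convention explicitly:

**(P)** At every history, a study takes place with positive probability.

Since $p$ is positive, (P) implies that any string of length $k$ has positive probability of being observed in the next $k$ periods. It holds whenever $K>0$ and $\theta^*$ is in the support of $p_\theta$, because $d(\cdot,\nu)$ is continuous and vanishes at $\theta^*$. Some such convention is unavoidable. Appendix A.5 gives an example in which research stops forever and the main result fails.

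## 3. Research Slowdown

### 3.1. An example: A binary experiment

Suppose that $S=\{0,1\}$ and that, under the assumption, a success has probability $\omega_1$. Then
$$1=\omega_1+\omega_1(1-\omega_1)+\omega_1(1-\omega_1)^2+\cdots .$$
The terms are the likelihoods of the strings $1,\ 10,\ 100,\dots$ Multiplying by the prior shows that $\mu$ is an average of $\mu^{1},\mu^{10},\mu^{100},\dots$ A context that all these beliefs accept is therefore accepted by $\mu$. So if one success makes a rejected context acceptable, some run of failures causes it to be rejected again.

### 3.2. The general result

**Proposition 1** (ES, Proposition 1). *Fix a context $\theta$ and a history $h^t$ with $\theta\notin\Theta^R(\mu_t)$. For every continuation $h^{t+1}$, there is $t^*>t+1$ such that*
$$\mathbb P\left[\theta\notin\Theta^R(\mu_{t^*})\mid h^{t+1}\right]>0 .$$
*Indeed, every sufficiently large $t^*$ has this property.*

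ES assume that $\mathbb P[\theta\in\Theta^R(\mu_{t+1})\setminus\Theta^R(\mu_t)\mid h^t]>0$, which implies the hypothesis above. Because $\mu_{t+1}$ takes finitely many values given $h^t$, one $t^*$ serves all continuations.

The proof is the calculation in the example, with "failure" meaning any finding other than the one just observed. Its only requirement on the plausibility criterion is that the beliefs accepting $\theta$ form a closed convex set.

## 4. Constant Propensity to Research

The *active parameters* $\omega_{Q^*}$ are the smallest collection of components of $\omega$ that determines every $\ell_s$. Let $G$ be a directed acyclic graph on the components of $x=(s,u,\theta,\omega)$, in which only statistics have parents. Write $R(i)$ for the parents of $s_i$. The process has *recursive structure* $G$ if
$$p(s\mid u,\theta,\omega)=\prod_i p(s_i\mid x_{R(i)}).$$

The graph *satisfies* an independence property if every distribution that factorizes according to $G$ has that property. Following ES, $\theta$ and $\omega_{Q^*}$ are *$G$-separable* if, for each $i$, $G$ satisfies at least one of
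$$s_i\perp\omega_{Q^*}\qquad\text{and}\qquad s_i\perp\theta\mid(s_{-i},u).$$

**Proposition 2** (ES, Proposition 3). *Suppose that $\theta$ and $\omega_{Q^*}$ are $G$-separable for some recursive structure $G$ of $p$. Then $\Theta^R(\mu_t)$ is the same at all histories.*

The original proof recursively constructs a set of parameters linked to the context and analyzes paths in the moral graph. The proof here holds the active parameters fixed and applies the definition of separability directly.

## 5. Limiting Beliefs

Fix the true parameter $\omega^*$. A belief $\mu^*$ is *stable* if $\mathbb P(\mu_t\to\mu^*\mid\omega^*)>0$, with weak\* convergence. Let
$$\pi_s(\nu)=\int_{\Theta^R(\nu)}p_S(s\mid\theta,\omega^*)\,p_\theta(\theta)\,d\theta$$
be the probability that a researcher with belief $\nu$ conducts a study and finds $s$. Assume that $\sum_s\pi_s(\mu^*)>0$, so that the distribution of findings conditional on research is defined.

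ES require $\Theta^R$ to be continuous near $\mu^*$, and their proof uses this to mean that integrals over $\Theta^R(\nu)$ vary continuously with $\nu$. I adopt that meaning, and need only that each $\pi_s$ be continuous at $\mu^*$. This holds, for instance, when $\Theta^R(\nu)$ is an interval with continuous endpoints.

**Proposition 3** (ES, Proposition 4). *Under these conditions, a stable belief $\mu^*$ assigns probability one to*
$$\arg\min_{\omega\in\Omega}D_{KL}\big(p_S(\cdot\mid\theta\in\Theta^R(\mu^*),\omega^*)\,\big\|\,p_S(\cdot\mid\theta^*,\omega)\big).$$

## 6. An Extension: Continuous Statistics

Now let $\Omega$, $S$ and $U$ be Borel subsets of Euclidean spaces, possibly unbounded. Let $p(s,u\mid\theta,\omega)$ be a positive, jointly measurable density with respect to a product of $\sigma$-finite measures on $S$ and $U$. Sums become integrals, and $d$ may be infinite. Convention (P) is maintained. This setting includes ES's Gaussian contaminated experiment.

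**Proposition 4.** *Suppose that $\theta\notin\Theta^R(\mu_t)$ and that a study takes place in period $t$. For almost every finding $s^t$ such that $\theta\in\Theta^R(\mu_{t+1})$, there is $t^*>t+1$ with*
$$\mathbb P\left[\theta\notin\Theta^R(\mu_{t^*})\mid h^{t+1}\right]>0 .$$

The only change in the argument is that one waits for a set of findings rather than a single finding.

## Appendix A. Proofs

### A.1. Proof of Proposition 1

Let $\nu=\mu_t$ and $C=\{\rho:d(\theta,\rho)\le K\}$, so that $\nu\notin C$. The set $C$ is closed and convex, and therefore contains all countable averages of its elements.

Suppose that $s$ is observed in period $t$. Let $W$ be the set of finite strings, including the empty one, in which $s$ does not occur. Since $\ell_s>0$ and $1-\ell_s=\sum_{s'\ne s}\ell_{s'}$,
$$1=\sum_{k\ge0}\ell_s(1-\ell_s)^k=\sum_{w\in W}\ell_{sw}.$$
Multiplying by $\nu$ gives
$$\nu=\sum_{w\in W}\nu(\ell_{sw})\,\nu^{sw},$$
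where the weights sum to one. As $\nu\notin C$, some $\nu^{sw}$ lies outside $C$. By (P), the findings $w$ follow $h^{t+1}$ with positive probability, and then $\theta$ is rejected in period $t^*=t+1+|w|$. If $s$ made $\theta$ acceptable, then $\nu^s\in C$, so $w$ is nonempty and $t^*>t+1$. This is the reversal asserted by ES.

For the remaining assertions, note that any belief $\rho$ equals $\sum_{s'}\rho(\ell_{s'})\rho^{s'}$. Every belief outside $C$ thus has a successor outside $C$, and $w$ can be extended to any greater length. If no study takes place in period $t$, apply the same observation starting from $\mu_{t+1}=\nu$. ∎

### A.2. Proof of Proposition 2

Write $\omega=(\alpha,\beta)$ with $\alpha=\omega_{Q^*}$. Updating multiplies the prior by functions of $\alpha$ alone. So under every $\mu_t$, $\beta$ is independent of $\alpha$ and has its prior law. Let
$$q_\theta^\alpha(s,u)=\int p(s,u\mid\theta,\alpha,\beta)\,d\mu(\beta).$$
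Then $p(\cdot\mid\theta,\mu_t)=\int q^\alpha_\theta\,d\mu_t(\alpha)$.

Split $s=(y,z)$, where $z$ consists of the descendants of active parameters. The factors for $y$ involve neither $z$ nor $\alpha$. Hence the $(y,u)$-marginal of $q^\alpha_\theta$ does not depend on $\alpha$. Call it $r_\theta$.

Let $s_i$ be a component of $z$. The graph does not satisfy $s_i\perp\alpha$, since a coin toss could be copied along a directed path from an active parameter to $s_i$. By separability, it satisfies $s_i\perp\theta\mid(s_{-i},u)$.

Apply this property to a distribution that keeps the factors for $s$ and the law of $\beta$, makes $\alpha$ and $u$ constant, and gives positive mass to both contexts $\theta$ and $\theta^*$.[^1] We obtain
$$q_\theta^\alpha(s_i\mid s_{-i},u)=q_{\theta^*}^\alpha(s_i\mid s_{-i},u).$$
Thus the ratio $q^\alpha_\theta/q^\alpha_{\theta^*}$ is unaffected by a change in any one component of $z$, and so it does not depend on $z$.[^2] Summing over $z$ identifies it:
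$$q^\alpha_\theta(y,z,u)=\frac{r_\theta(y,u)}{r_{\theta^*}(y,u)}\,q^\alpha_{\theta^*}(y,z,u).\tag{1}$$
Integrate (1) over $\alpha$ and substitute in the definition of $d$:
$$d(\theta,\mu_t)=\sum_{y,u}r_{\theta^*}(y,u)\,f\!\left(\frac{r_\theta(y,u)}{r_{\theta^*}(y,u)}\right).$$
The right side does not involve the history. ∎

[^1]: For example, draw the context's components independently and uniformly from $\{\theta_j,\theta_j^*\}$, defining the factors arbitrarily at contexts outside $\Theta$.

[^2]: Changing one component at a time presumes that $S$ is a product set. If it is not, extend the factors to the product of the components' ranges and mix each with a uniform distribution, with weight $\varepsilon$. Keep $G$ and the split $(\alpha,\beta)$. The argument gives (1) for the perturbed factors, and dominated convergence gives (1) as $\varepsilon\to0$.

### A.3. Proof of Proposition 3

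Let $n_t(s)$ count the studies before period $t$ that found $s$. Given $\omega^*$, the process $n_t(s)-\sum_{\tau<t}\pi_s(\mu_\tau)$ is a martingale with bounded increments. By the martingale strong law, it is $o(t)$ almost surely. Stability therefore provides a path on which $\mu_t\to\mu^*$ and, by continuity, $n_t(s)/t\to\pi_s(\mu^*)$ for all $s$.

On this path, $d\mu_t$ is proportional to $e^{tL_t}\,d\mu$, where
$$L_t=\sum_s\frac{n_t(s)}t\ln\ell_s\ \longrightarrow\ L=\sum_s\pi_s(\mu^*)\ln\ell_s .$$
The convergence is uniform because each $\ln\ell_s$ is bounded. The maximizers of $L$ are exactly the minimizers in the proposition.

Fix $\eta>0$, and consider the relatively open sets $V=\{L<\max L-3\eta\}$ and $B=\{L>\max L-\eta\}$. The prior has full support, so $\mu(B)>0$. Once $\sup|L_t-L|<\eta/2$,
$$\mu_t(V)\le e^{-\eta t}/\mu(B).$$
Since $V$ is open, weak\* convergence gives $\mu^*(V)\le\liminf_t\mu_t(V)=0$. Let $\eta\downarrow0$. ∎

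### A.4. Proof of Proposition 4

Convexity of $d$ extends to arbitrary mixtures:
$$d\Big(\theta,\int\rho_x\,dP(x)\Big)\le\int d(\theta,\rho_x)\,dP(x).\tag{2}$$
To see this, subtract from $f$ a supporting line at $1$, which leaves $d$ unchanged and makes $f\ge0$. Apply Jensen's inequality to $(a,b)\mapsto bf(a/b)$ at almost every $(s,u)$, and integrate using Tonelli's theorem.

Let $\nu=\mu_t$. Let $A$ be the set of findings $s$ such that, for every $k\ge0$,
$$d(\theta,\nu^{sw})\le K\quad\text{for almost every }w\in S^k.$$
These posteriors are defined for almost every $(s,w)$, and $A$ is measurable by Tonelli's theorem.

Suppose that $A$ has positive measure. Then $\ell_A=\int_A\ell_s\,ds$ is positive on $\Omega$, so
$$1=\sum_{k\ge0}\ell_A(1-\ell_A)^k=\sum_{k\ge0}\int_A\int_{(S\setminus A)^k}\ell_{sw}\,dw\,ds .$$
Multiplying by $\nu$ expresses $\nu$ as a mixture of beliefs $\nu^{sw}$, almost all of which accept $\theta$. By (2), $\nu$ accepts $\theta$, contrary to the hypothesis. Hence $A$ is null.

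For almost every $s$, there are consequently a $k\ge 0$ and a positive-measure set of strings $w\in S^k$ with $d(\theta,\nu^{sw})>K$. If $\nu^s$ accepts $\theta$, then $k\ge1$. By (P) and the positivity of $p$, the next $k$ periods produce a string in this set with positive probability. Take $t^*=t+1+k$. ∎

### A.5. Failure of Proposition 1 without (P)

Take a uniform prior on $[\frac13,\frac23]^2$, a binary statistic and no latent variables. Let $\Theta=[0,\frac14]^2$, $\theta^*=(0,0)$, $f(x)=(x-1)^2$, $K=\frac1{256}$, and
$$p(1\mid\theta,\omega)=\omega_1+\omega_2\big[\theta_1\omega_1+\theta_2(1-\omega_1)\big].$$
The mean of $\omega_2$ remains $\frac12$. If $m$ is the current mean of $\omega_1$ and $c=\sqrt{m/(1-m)}$, then $d=\frac14(c\theta_1+\theta_2/c)^2$. The accepted contexts are therefore those with $c\theta_1+\theta_2/c\le\frac18$.

Initially $c=1$, and one success raises it to $\sqrt{14/13}$. The context $(0,c/8)$ becomes acceptable, while an open set of contexts near $(\frac18,0)$ ceases to be. Let $p_\theta$ be supported in that open set. Then a first-period success ends all research, and $(0,c/8)$ remains acceptable forever.
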